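# The exact rate of convergence of the binomial tree for the American put

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $n$-step binomial price of the American put differs from the Black–Scholes price by $O(1/n)$, for every dividend yield and for a general class of trees. This removes the logarithmic factors from Lamberton's bounds. For the Cox–Ross–Rubinstein tree we also compute the error up to $o(1/n)$, and deduce that the order $1/n$ cannot be improved at any point of the continuation region.

## 1. Introduction

### 1.1 Setting

Fix an interest rate $r>0$, a dividend yield $d\ge0$, a volatility $\sigma>0$, a strike $K>0$ and a maturity $T>0$. We use the variable $x=\sigma^{-1}\log(S/K)$, and $t$ denotes time to maturity. Put

$$X_s=x+\mu s+B_s,\qquad \mu=\frac{r-d}{\sigma}-\frac\sigma2,\qquad L=\tfrac12\partial_x^2+\mu\partial_x-r,$$

$$\ell(x)=K(1-e^{\sigma x}),\qquad g=\ell^+,\qquad f=-L\ell=K(r-de^{\sigma x}).$$

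The American and European put prices are

$$u(t,x)=\sup_{\tau\le t}\mathbb E_x[e^{-r\tau}g(X_\tau)],\qquad \bar u(t,x)=\mathbb E_x[e^{-rt}g(X_t)].$$

The exercise region is $\{x\le b(t)\}$. We write $\phi(t)=f(b(t))$, and $p(t,x,y)$ for $e^{-rt}$ times the transition density of $X$.

Let $h=T/n$, $\varepsilon=\sqrt h$ and $t_k=kh$. A *tree* is a random walk whose step $\xi=\xi^{(n)}$ satisfies, for some fixed $M$,

$$|\xi|\le M\varepsilon,\qquad |\mathbb E\xi-\mu h|+|\mathbb E\xi^2-h|+|\mathbb E\xi^3|\le Mh^2. \tag{H}$$

This includes:

- the Cox–Ross–Rubinstein (CRR) tree [5], where $\xi=\pm\varepsilon$ and $\mathbb Ee^{\sigma\xi}=e^{(r-d)h}$;
- all the walks of [13], where $\xi=\mu h+\varepsilon Z$ with $Z$ bounded, $\mathbb EZ=\mathbb EZ^3=0$ and $\mathbb EZ^2=1$.

The tree prices are defined by

$$QF(x)=e^{-rh}\,\mathbb EF(x+\xi),\qquad U_0=g,\qquad U_k=\max(g,QU_{k-1})=\max(\ell,QU_{k-1}).$$

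For a starting point $x_0$, put $P=u(T,x_0)$ and $P_n=U_n(x_0)$. Throughout, $n$ is large.

### 1.2 Previous results

For European options the error is $O(1/n)$, and its oscillating leading term was found by Walsh [18] and by Diener and Diener [7].

For the American put, order one was observed numerically by Broadie and Detemple [3] and asserted by Leisen [16]. The later literature has not treated it as established. Lamberton proved $-Cn^{-2/3}\le P_n-P\le Cn^{-3/4}$ in [11], and improved the upper bound to $C(\sqrt{\log n}/n)^{4/5}$ in [12]. To my knowledge the best result is his theorem in [13]:

$$-C\,\frac{(\log n)^{\bar\alpha}}n\le P_n-P\le C\,\frac{(\log n)^{\alpha}}n ,$$

with $(\bar\alpha,\alpha)=(3/2,5/4)$ if $d\le r$, and $\bar\alpha=\alpha=1$ if $d>r$. Liang, Hu and Jiang [17] obtained the rate $O(n^{-1/2})$ uniformly in time, and also studied the discrete exercise boundary. I know of no earlier expansion of the American error.

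### 1.3 New results

**Theorem 1.** *Assume (H).*

*(a) There is a constant $C$ such that, for $1\le k\le n$,*
$$\sup_x|U_k(x)-u(t_k,x)|\le C\,h/\sqrt{t_k}.$$
*In particular $|P_n-P|\le C/n$, uniformly in the spot price.*

*(b) For each $\delta>0$ there is $C_\delta$ such that, whenever $t_k\ge\delta$,*
$$(-\infty,\,b(t_k)-C_\delta\varepsilon]\subset\{U_k=\ell\}\subset(-\infty,\,b(t_k)+C_\delta\varepsilon].$$

By (b), $P_n=P$ for large $n$ if $x_0<b(T)$. Now let $x_0>b(T)$ and $X_0=x_0$. Let $\tau=\inf\{s<T:X_s\le b(T-s)\}$ be the optimal exercise time, with $\inf\emptyset=T$. Define

$$A(z)=-\frac{z^4}{12}-\frac{\mu z^3}3-\frac{\mu^2z^2}2+\Big(\frac{\sigma^3}{12}+\frac{\mu\sigma^2}3+\frac{\mu^2\sigma}2\Big)z,\qquad \mathcal A=A(\partial_x),$$

$$\gamma(t)=\frac{\phi(t)}{12}-\frac t3\Big[\phi(t)\big(2b'(t)^2+\mu^2+r\big)-(r-d)\,dKe^{\sigma b(t)}\Big],$$

$$\Gamma=T\mathcal Au(T,x_0)-\mathbb E\big[e^{-r\tau}\gamma(T-\tau);\,\tau<T\big],\qquad q=p(T,x_0,0)\,\mathbb P(\tau=T\mid X_T=0).$$

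Let $\theta_n$ be the fractional part of $n/2+x_0/(2\varepsilon)$. It gives the position of the strike between two terminal nodes. Put $\Theta(\theta)=2\theta(1-\theta)-\frac13$.

**Theorem 2.** *For the CRR tree and $x_0>b(T)$, the expectation in $\Gamma$ converges absolutely, $q>0$, and*
$$P_n-P=\frac Tn\Big(\Gamma+\sigma Kq\,\Theta(\theta_n)\Big)+o\Big(\frac1n\Big).$$
*If $d\le r$, then $\sigma Kq=2u_t(T,x_0)$.*

**Corollary.** *In the setting of Theorem 2,*
$$\limsup_n n(P_n-P)-\liminf_n n(P_n-P)=\tfrac12T\sigma Kq>0 .$$
*So the order $1/n$ is exact. At the money, Richardson extrapolation is valid along even $n$: $2P_{2n}-P_n=P+o(1/n)$.*

Indeed, if $x_0=0$ then $\theta_n$ alternates between $0$ and $\frac12$. If $x_0\ne0$, then $x_0/(2\varepsilon)$ is unbounded and its increments tend to $0$, so $(\theta_{2n})$ is dense in $[0,1]$.

### 1.4 Method

Our approach resembles the strategy of Geiss, Labart and Luoto [9] for forward–backward SDEs. They embed the walk in the Brownian motion and treat the terminal condition separately from the generator. They control the generator part by PDE derivative bounds that blow up integrably at maturity. For the American put, the generator part is the early exercise premium. Its source term $f\mathbf 1_{\{x<b\}}$ is discontinuous, which their hypotheses exclude.

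A pathwise use of the embedding costs $n^{-1/4}$. We use it in two ways that avoid this loss.

1. Over a single step, it shows that the large consistency error at the free boundary has a favourable sign (Lemma 6).
2. Over the whole path, it identifies the limit of the error after division by $h$ (Section 6).

Embeddings were applied earlier to trees and to optimal stopping in [14, 18]. The subtraction of the European price and the discrete Doob decomposition also appear in [12, 13].

The other ingredients are pointwise bounds on the premium near maturity, a spatially localised European error bound, and an equidistribution argument for the position of the free boundary relative to the lattice. The last one produces the term $\phi/12$.

## 2. Known facts and conventions

We use the following published facts.

**(F1)** ([6]; see also [13].) The function $u$ is bounded, continuous and nondecreasing in $t$. For $t>0$ we have $u=\ell$ on $\{x\le b(t)\}$, while $u>g$ and $u_t=Lu$ on $\{x>b(t)\}$. The first entry into the exercise region is optimal. The function $b$ is nonincreasing, and $b_0:=b(0+)$ equals $0$ if $d\le r$ and $\sigma^{-1}\log(r/d)$ if $d>r$. The premium $v=u-\bar u$ satisfies
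$$v(t,x)=\int_0^te^{-rs}\,\mathbb E_x[f(X_s);\,X_s<b(t-s)]\,ds. \tag{1}$$

**(F2)** ([2, 4, 8].) We have $u\in C^1((0,\infty)\times\mathbb R)$ and $b\in C^\infty(0,\infty)$. Hence $u$ is smooth up to the boundary on $\{t>0,\ x\ge b(t)\}$.

**(F3)** ([1, 15].) Let $t\to0$. If $d\le r$, then $b(t)\sim-\sqrt{\kappa t\log(1/t)}$, with $\kappa=1$ for $d<r$ and $\kappa=2$ for $d=r$. If $d>r$, then $b_0-b(t)\sim y_0\sqrt t$ for some $y_0>0$.

It follows that $0\le v\le rKt$, and that $(\partial_t-L)v=f\mathbf 1_{\{x<b(t)\}}$ off the boundary. Moreover $\phi$ is nondecreasing and $\phi(t)\ge c\sqrt t$ on $(0,T]$, with $\phi\ge c$ if $d<r$.

We also use the interior and local boundary $W^{2,1}_p$ and Schauder estimates for linear parabolic equations [10, Ch. IV]. With $\bar c$ the European call price, put–call parity reads
$$\bar u(t,x)=\bar c(t,x)+Ke^{-rt}-Ke^{\sigma x-dt}.$$

Constants $c,C>0$ do not depend on $n$. The notation $O(t^\infty)$ means $O(t^N)$ for every $N$. The symbol $D^m$ denotes any derivative $\partial_t^i\partial_x^j$ with $2i+j=m$. We use two length scales, one on each side of $\sqrt t$:
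$$\lambda(t)=t^{11/20},\qquad \Lambda(t)=t^{9/20}.$$

Let $\Xi_j$ be the sum of the first $j$ steps of the walk. By the Berry–Esseen theorem, for every interval $I$ and $j\ge0$,
$$\mathbb P(x+\Xi_j\in I)\le C(|I|+\varepsilon)/\sqrt{t_{j+1}}. \tag{2}$$
If $h\le s\le T$ and $|I|\ge\sqrt s$, then also
$$\mathbb P\big(x+\Xi_j\in I\text{ for some }j\le m\text{ with }t_m-t_j\le s\big)\le C|I|/\sqrt{t_m}. \tag{3}$$
Indeed, after the first such visit, Chebyshev's inequality shows that $x+\Xi_m$ is within $C\sqrt s$ of $I$ with conditional probability at least $\frac12$. Now apply (2). The same argument gives (3) for $X$.

Finally, (H) and Taylor's formula give
$$|(Q-1-hL)F(x)|\le Ch^2\max_{j\le4}\|F^{(j)}\|_{L^\infty(x-M\varepsilon,\,x+M\varepsilon)}\qquad(F\in C^{3,1}). \tag{4}$$

## 3. The premium near maturity

Let $w=u-\ell$. For $x>b(t)$,
$$\tfrac12w_{xx}=u_t+f-\mu w_x+rw, \tag{5}$$
and $w=w_x=u_t=0$ at $x=b(t)$. Evaluating (5) at the boundary and differentiating $w_x(t,b(t))=0$, we get
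$$w_{xx}(t,b(t)+)=2\phi(t),\qquad u_{tx}(t,b(t)+)=-2\phi(t)b'(t). \tag{6}$$

**Lemma 3.** *We have $b'<0$ on $(0,T]$. For small $t$ and $0\le x-b(t)\le\sqrt t$,*
$$0\le u_t(t,x)\le\phi(t)\,\frac{x-b(t)}{\lambda(t)},\qquad |b'(t)|\le\frac1{2\lambda(t)}. \tag{7}$$
*For $t\le T$ and $0\le x-b(t)\le2\lambda(t)$,*
$$0\le w\le C(x-b(t))^2,\qquad |w_x|\le C(x-b(t)). \tag{8}$$

*Proof.* In the continuation region, $u_t$ is a nonnegative solution of $(\partial_t-L)u_t=0$. If it vanished at a point $(t,x)$ there, the strong maximum principle would give $u(t,1)=g(1)=0$, which is false. So $u_t>0$ there, and Hopf's lemma with (6) gives $b'<0$.

The positive part of the measure $Lg$ is
$$\eta(dz)=\tfrac{\sigma K}2\delta_0(dz)+|f(z)|\mathbf 1_{(b_0,0)}(z)\,dz.$$
By the Itô–Tanaka formula,
$$u(s,y)-g(y)\le\int_0^s\!\!\int p(s',y,z)\,\eta(dz)\,ds'.$$
In the problem with maturity $t$, use the optimal rule for maturity $t+s$, truncated at $t$. Since $b$ is nonincreasing, this gives
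$$u(t+s,x)-u(t,x)\le e^{-rt}\,\mathbb E_x\Big[u(s,X_t)-g(X_t);\ \min_{[0,t]}X>b(t+s)\Big].$$
A Brownian bridge of length $t$ from $x\ge\beta$ to $y$ stays above $\beta$ with probability
$$1-e^{-2(x-\beta)(y-\beta)^+/t}\le 2(x-\beta)(y-\beta)^+/t.$$
Combining these bounds, dividing by $s$ and letting $s\to0$, we obtain
$$u_t(t,x)\le\frac{2(x-b(t))}t\int(z-b(t))\,p(t,x,z)\,\eta(dz). \tag{9}$$

Let $0\le x-b(t)\le\sqrt t$.

If $d\le r$, then $\eta$ is a point mass at $0$, and (F3) gives $e^{-x^2/2t}=t^{\kappa/2+o(1)}$. The right side of (9) is then $(x-b(t))\,t^{\kappa/2-1+o(1)}$, while $\phi(t)\ge ct^{(\kappa-1)/2}$.

If $d>r$, then $p(t,x,0)=O(t^\infty)$ and $|f(z)|\le C(z-b(t))$ on $(b_0,0)$. The right side of (9) is then at most $C(x-b(t))$, while $\phi(t)\ge c\sqrt t$.

In both cases $u_t\le\phi(t)(x-b(t))\,t^{-1/2+o(1)}$. With (6), this proves (7).

For small $t$, $u_t$ is therefore bounded on $0\le x-b(t)\le2\lambda(t)$. Then (8) follows from (5), read as an ODE in $x$ with zero initial data. For the remaining $t$, (8) follows from (F2). ∎

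**Lemma 4.** *For $0<t\le T$, $x\ne b(t)$ and $m\le4$,*
$$|D^mv(t,x)|\le C\Big(1+t\,\lambda(t)^{-m}\,\mathbf 1_{\{|x-b_0|\le\Lambda(t)\}}\Big).$$
*Moreover $D^mv=O(t^\infty)$, uniformly in $x\ge b_0+\Lambda(t)$.*

*Proof.* For $t$ bounded away from $0$, the derivatives are bounded by (F2) and interior estimates. So let $t$ be small, and write $\lambda=\lambda(t)$. By (7), $|b'|\le1/\lambda$ on $[t-\lambda^2,t]$. We apply interior estimates on the cylinder
$$\mathcal C=[t-\lambda^2/16,\,t]\times[x-\lambda/4,\,x+\lambda/4].$$

*(i) The region $x\ge b(t)+\lambda$.* Here $\mathcal C$ lies in the continuation region, so
$$|D^mv(t,x)|\le C\lambda^{-m}\sup_{\mathcal C}v\le Ct\lambda^{-m}.$$
If $x\ge b_0+\Lambda(t)$, then (1) gives $\sup_{\mathcal C}v=O(t^\infty)$.

*(ii) The function $w$ on $b(t)<x\le b(t)+\lambda$.* On $[-1,0]\times[0,2]$ define
$$V(s,y)=\phi(t)^{-1}\,u_t\big(t+\lambda^2s,\ b(t+\lambda^2s)+\lambda y\big).$$
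By (7), $0\le V\le C$. Also $V(s,0)=0$ and
$$V_s=\tfrac12V_{yy}+\lambda\big(\mu+b'(t+\lambda^2s)\big)V_y-r\lambda^2V .$$
The coefficients are bounded uniformly in $t$. The boundary $W^{2,1}_p$ estimate with $p>3$ therefore bounds a Hölder norm of $V_y$ on $[-\frac12,0]\times[0,\frac32]$. By (6),
$$\lambda b'(t+\lambda^2s)=-\frac{\phi(t)}{2\phi(t+\lambda^2s)}\,V_y(s,0).$$
Furthermore $|\partial_s\log\phi(t+\lambda^2s)|\le C\lambda/\sqrt t\le C$. So the drift coefficient is Hölder continuous on $[-\frac12,0]$, uniformly in $t$.

The boundary Schauder estimate now bounds $V_y$ and $V_{yy}$ on $\{0\}\times[0,1]$. Since $u_{tt}=Lu_t$, we get $|D^mu_t(t,x)|\le C\lambda^{-m}$ for $m\le2$. With (5) and (8), this yields
$$|D^mw(t,x)|\le C\lambda^{2-m}\le Ct\lambda^{-m}\qquad(m\le4).$$

*(iii) The function $v-w$ on $x\le b(t)+\lambda$.* The function $v-w=\ell-\bar u$ is smooth across the boundary and solves $(\partial_t-L)(v-w)=f$. By (1) and (8) it is $O(t)$ on $\mathcal C$. Hence
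$$|D^m(v-w)(t,x)|\le C\lambda^{-m}(t+\lambda^2)\le Ct\lambda^{-m}.$$

Since $w=0$ for $x<b(t)$, steps (i)–(iii) give $|D^mv|\le Ct\lambda^{-m}$ for all $x\ne b(t)$.

*(iv) The region $x\le b_0-\Lambda(t)$.* Here $x<b(t)$ by (F3), so
$$v=K(1-e^{-rt})-Ke^{\sigma x}(1-e^{-dt})-\bar c .$$
The call price solves the homogeneous equation and is $O(t^\infty)$ on $\mathcal C$. So $D^mv$ is bounded. ∎

Below we use $t\lambda(t)^{-3}=t^{-13/20}$ and $t\lambda(t)^{-4}=t^{-6/5}$. The key point is that $t^{-6/5}\Lambda(t)=t^{-3/4}$ is integrable at $0$.

## 4. The European error

Let $\Delta_k=Q^kg-\bar u(t_k,\cdot)$. Part (b) of the next lemma is a form of the expansion in [7, 18]. We prove it in the form we need.

**Lemma 5.** *(a) Under (H), for $1\le k\le n$ and $t=t_k$,*
$$|\Delta_k(x)|\le Ch\big(t+t^{-1/2}e^{-|x|/\sqrt t}\big).$$

*(b) For the CRR tree, suppose $t_k\to t>0$. Then, locally uniformly in $x$,*
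$$h^{-1}\Delta_k(x)=t\,\mathcal A\bar u(t,x)+\sigma K\,\Theta(\theta)\,p(t,x,0)+o(1),$$
*where $\theta$ is the fractional part of $(x+k\varepsilon)/(2\varepsilon)$.*

*Proof.* Put $\psi(z)=z^2/2+\mu z-r$ and $\hat Q(z)=e^{-rh}\mathbb Ee^{z\xi}$. The two-sided Laplace transform of $g$ is $\sigma K/(z(z-\sigma))$ on $\operatorname{Re}z<0$. Hence, for $a<0$,
$$\Delta_k(x)=\frac{\sigma K}{2\pi}\int_{\mathbb R}e^{zx}\,\frac{\hat Q(z)^k-e^{t_k\psi(z)}}{z(z-\sigma)}\,d\zeta,\qquad z=a+i\zeta. \tag{10}$$
By (H), as long as $\varepsilon|z|$ is below a small constant,
$$\hat Q(z)=\exp\big(h\psi(z)+O(h^2(1+|z|^4))\big). \tag{11}$$

(a) Let $a_0=1+2\sigma\sqrt T$. For $x\ge0$ take $a=-a_0/\sqrt t$. For $x<0$ move the line to $a=a_0/\sqrt t$; by (11), the residues crossed are $O(ht)$. On the chosen line, $|e^{zx}|\le e^{-|x|/\sqrt t}$ and $|z(z-\sigma)|\ge|z|^2/2$. It remains to show that
$$\int|\hat Q(z)^k-e^{t\psi(z)}|\,|z|^{-2}\,d\zeta\le Ch/\sqrt t. \tag{12}$$

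Let $\zeta_0=c_0/\varepsilon$, where $c_0$ is a small constant. If $|a|>\zeta_0$, then $k$ is bounded, and so is the numerator in (12). The integral is then at most $C/|a|\le Ch/\sqrt t$.

Now suppose $|a|\le\zeta_0$. For $c_0$ small enough we have $k\ge2$, and (11) gives $c\le\hat Q(a)^k\le C$ and
$$|\hat Q(z)|^k\le Ce^{-t\zeta^2/4},\qquad|\hat Q(z)^k-e^{t\psi(z)}|\le Cth|z|^4e^{-t\zeta^2/4}\qquad(|\zeta|\le\zeta_0). \tag{13}$$
So the range $|\zeta|\le\zeta_0$ contributes at most $Ch/\sqrt t$ to (12). The term $e^{t\psi}$ on $|\zeta|>\zeta_0$ does too, because $|z|^{-2}\le Ch$ there.

For the remaining term, put $F(\zeta)=|\hat Q(a+i\zeta)/\hat Q(a)|^{2\lfloor k/2\rfloor}$. This is a nonnegative characteristic function, and $|\hat Q(z)|^k\le CF(\zeta)$. The tent function $\chi(\zeta)=(1-|\zeta|/\zeta_0)^+$ has a nonnegative Fourier transform. Therefore, for every real $y$,
$$\int F(\zeta+y)\chi(\zeta)\,d\zeta\le\int F(\zeta)\chi(\zeta)\,d\zeta\le C/\sqrt t,$$
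where the last step uses (13). So $F$ has integral at most $C/\sqrt t$ over each interval of length $\zeta_0$. The remaining term is thus at most
$$Ct^{-1/2}\sum_{j\ge1}(j\zeta_0)^{-2}\le Ch/\sqrt t.$$

(b) For the CRR tree,
$$e^{rh}\hat Q(z)=\cosh(z\varepsilon)+\varepsilon^{-1}(\mathbb E\xi)\sinh(z\varepsilon),$$
and $\mathbb E\xi=\mu h+\mu_1h^2+O(h^3)$ for some $\mu_1$. Expanding for fixed $z$ gives
$$\log\hat Q(z)=h\psi(z)+h^2A(z)+O(h^3). \tag{14}$$
Here the linear coefficient of $A$ is $\mu_1$. Its value follows from $\hat Q(\sigma)=e^{h\psi(\sigma)}$, which forces $A(\sigma)=0$.

Take $a=-1$ in (10), and cut the line into the segments $|\zeta-j\pi/\varepsilon|\le\pi/(2\varepsilon)$, $j\in\mathbb Z$. We have
$$\hat Q(z+i\pi/\varepsilon)=-\hat Q(z),\qquad |\hat Q(z)|^2\le\hat Q(a)^2\big(1-c\sin^2(\zeta\varepsilon)\big).$$
In particular $|\hat Q(z)|^k\le Ce^{-c\zeta^2}$ on the central segment.

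On that segment, $h^{-1}(\hat Q^k-e^{t_k\psi})\to tAe^{t\psi}$ pointwise by (14). By (11) and the last bound, this sequence is dominated by $C|z|^4e^{-c\zeta^2}$. So the central segment contributes $t\mathcal A\bar u(t,x)+o(1)$ to $h^{-1}\Delta_k(x)$.

Off the central segment, the term $e^{t_k\psi}$ is negligible. The term $\hat Q^k$ on segment $j\neq0$ contributes
$$e^{2\pi ij\theta}\,\frac{\sigma K}{2\pi}\int_{|\zeta|\le\pi/(2\varepsilon)}\frac{e^{zx}\,\hat Q(z)^k\,d\zeta}{(\varepsilon z+i\pi j)(\varepsilon(z-\sigma)+i\pi j)} .$$
This is $O(j^{-2})$ uniformly in $n$, and it equals $-\sigma K\,p(t,x,0)\,e^{2\pi ij\theta}/(\pi j)^2+o(1)$. Finally, $-\sum_{j\ne0}e^{2\pi ij\theta}/(\pi j)^2=\Theta(\theta)$. ∎

## 5. Proof of Theorem 1

Put $k_*=\lceil h^{-1/4}\rceil$ and $t_*=t_{k_*}$, so that $t_*\asymp h^{3/4}$. Put also $M'=M+1$. Since $\lambda(t_*)\ge h^{33/80}$, Lemma 3 gives, for $k>k_*$ and large $n$,
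$$M'\varepsilon\le\lambda(t_k),\qquad 0\le b(t_{k-1})-b(t_k)\le\varepsilon .$$

### 5.1 One step

Define the consistency error $\rho_k=Qv(t_{k-1},\cdot)-v(t_k,\cdot)$, and the weight
$$G(t,x)=1+t^{-6/5}\,\mathbf 1_{\{|x-b_0|\le2\Lambda(t)\}}+\varepsilon^{-1}t^{-13/20}\,\mathbf 1_{\{|x-b(t)|\le M'\varepsilon\}} .$$

**Lemma 6.** *Let $k_*<k\le n$. Then $\rho_k(x)\le Ch^2G(t_k,x)$ for all $x$. If $x>b(t_k)+M'\varepsilon$, then $|\rho_k(x)|\le Ch^2G(t_k,x)$.*

*Proof.* Write $s=t_{k-1}$, $\beta=b(s)$, $F=v(s,\cdot)$ and $G=G(t_k,x)$. By continuity we may assume $x\neq\beta$. The function $v_t(\cdot,x)$ is continuous, and smooth except at one time at most. So Lemma 4 gives
$$\rho_k(x)=(Q-1-hL)F(x)-hf(x)\mathbf 1_{\{x<\beta\}}+O(h^2G). \tag{15}$$
If $|x-\beta|>M\varepsilon$, the first term is $O(h^2G)$ by (4) and Lemma 4. Since $f>0$ on $(-\infty,\beta)$, both claims follow in this case.

Now let $y=x-\beta$ satisfy $|y|\le M\varepsilon$. Only the first claim is at issue. By (6) and Lemma 4,
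$$F=F_0+\phi(s)(\cdot-\beta)_+^2+J(\cdot-\beta)_+^3,\qquad |J|\le Cs^{-13/20},$$
where $F_0\in C^{3,1}$, and its derivatives up to order four are $O(G)$ within distance $M\varepsilon$ of $x$. In (15), $F_0$ contributes $O(h^2G)$ by (4). The cubic term contributes $O(|J|\varepsilon^3)=O(h^2G)$. Since $f(x)=\phi(s)+O(\varepsilon)$, we are left with
$$\rho_k(x)=\phi(s)\big[\mathbb E(y+\xi)_+^2-y_+^2-h\big]+O(h^2G).$$

By Skorokhod embedding, $\xi-\mathbb E\xi$ has the law of $B_\varsigma$, for a stopping time $\varsigma$ with $\mathbb E\varsigma=\operatorname{Var}\xi=h+O(h^2)$. By Itô's formula, the bracket equals
$$-\mathbb E\int_0^\varsigma\mathbf 1_{\{y+B_{s'}\le0\}}\,ds'+O(\varepsilon^3).$$
This is at most $C\varepsilon^3\le Ch^2G$. ∎

### 5.2 The main estimate

Define
$$R_k=U_k-u(t_k,\cdot)-\Delta_k=(U_k-Q^kg)-v(t_k,\cdot).$$

**Proposition 7.** *There is a bounded nondecreasing function $\omega$ on $(0,T]$, independent of $n$ and with $\omega(0+)=0$, such that*
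$$\mathbb E|R_k(x+\Xi_{m-k})|\le h\,\omega(t_k)/\sqrt{t_m}\qquad(k_*\le k\le m\le n,\ x\in\mathbb R).$$

*Proof.* **Step 1: the first $k_*$ steps.** Since $U_{k-1}\ge g$, the recursion gives
$$0\le U_k-QU_{k-1}\le(g-Qg)^+,\qquad U_k-g\le Q(U_{k-1}-g)+(Qg-g)^+.$$
Hence
$$0\le U_k-Q^kg\le\sum_{j<k}Q^j(g-Qg)^+,\qquad0\le U_k-g\le\sum_{j<k}Q^j(Qg-g)^+. \tag{16}$$
On $x\le0$ we have $Q\ell-\ell=-hf+O(h^2)$. Therefore
$$(g-Qg)^+\le Ch\mathbf 1_{\{x<b_0\}}+Ch^2,\qquad(Qg-g)^+\le K\mathbf 1_{\{x>b_0-M\varepsilon\}}+Ch^2 .$$
The first bound in (16) and $0\le v\le rKt$ now give
$$|R_k|\le Ct_k\qquad(1\le k\le n). \tag{17}$$

Take $k=k_*$. By Hoeffding's inequality, $\max_{j\le k_*}\mathbb P(|\Xi_j|\ge\Lambda(t_*)/2)=O(h^\infty)$.

- For $x\ge b_0+\Lambda(t_*)$, the first bound in (16) and Lemma 4 give $|R_{k_*}(x)|\le Cht_*$.
- For $x\le b_0-\Lambda(t_*)$ we have $u(t_*,x)=g(x)$. The second bound in (16) and Lemma 5(a) give the same estimate.

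Thus
$$|R_{k_*}(x)|\le Ct_*\mathbf 1_{\{|x-b_0|\le\Lambda(t_*)\}}+Cht_*. \tag{18}$$

**Step 2: the stopping sets.** For $k>k_*$ let
$$\mathcal D_k^+=\{U_k>QU_{k-1}\},\qquad \mathcal D_k^-=(-\infty,\,b(t_k)+M'\varepsilon].$$
Fix a small $\bar t\le e^{-2}$, independent of $n$. Put $H(t,x)=1$ for $t>\bar t$. For $t\le\bar t$ put
$$H(t,x)=t+t^{-1/2}e^{-\frac12\sqrt{\log(1/t)}}\,\mathbf 1_{I(t)}(x),\qquad I(t)=\big\{x:\min(|x|,|x-b_0|)\le2\sqrt t\log(1/t)\big\}.$$
We claim that
$$R_k\le ChH(t_k,\cdot)\ \text{ on }\mathcal D_k^+,\qquad R_k\ge-ChH(t_k,\cdot)\ \text{ on }\mathcal D_k^-. \tag{19}$$

Write $t=t_k$. On $\mathcal D_k^+$ we have $U_k=g\le u$, so $R_k\le|\Delta_k|$. On $\mathcal D_k^-$, the inequality $U_k\ge\ell$ and (8) give
$$R_k\ge-|\Delta_k|-Ch\mathbf 1_{\{|x-b(t)|\le M'\varepsilon\}}.$$
For $t>\bar t$, (19) follows from Lemma 5(a).

Let $t\le\bar t$. By (F3), the last indicator is at most $H(t,x)$. In view of Lemma 5(a), it suffices to show that both sets lie in $\{x\le-\frac12\sqrt{t\log(1/t)}\}$. For $\mathcal D_k^-$ this follows from (F3).

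If $x\in\mathcal D_k^+$, then $g(x)>Q^kg(x)\ge0$. So $x<0$ and $\ell(x)>\bar u(t,x)-Ch/\sqrt t$. By parity and $h\le t^{4/3}$, we get $\bar c(t,x)\le Ct^{5/6}$. On the other hand, for $x\ge-\frac12\sqrt{t\log(1/t)}$,
$$\bar c(t,x)\ge c\sqrt t\;\mathbb P_x(X_t\ge\sqrt t)\ge t^{5/8+o(1)} .$$
These two bounds are incompatible when $\bar t$ is small. This proves (19).

**Step 3: iteration.** We have $R_j\ge QR_{j-1}+\rho_j$ everywhere, with equality off $\mathcal D_j^+$. Let $Z_j=x+\Xi_{m-j}$ be the position of the walk when $j$ steps remain.

To bound $R_k(Z_k)$ from above, iterate the equality from $j=k$ downwards, until $Z_j\in\mathcal D_j^+$ or $j=k_*$. To bound it from below, iterate the inequality until $Z_j\in\mathcal D_j^-$ or $j=k_*$. Lemma 6 and (19) then give
$$\mathbb E|R_k(Z_k)|\le\mathbb E|R_{k_*}(Z_{k_*})|+Ch^2\sum_{k_*<j\le k}\mathbb EG(t_j,Z_j)+Ch\,\mathbb E\max_{k_*<j\le k}H(t_j,Z_j).$$

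By (18) and (3), the first term is at most
$$Ct_*^{29/20}/\sqrt{t_m}+Cht_*\le Ch\,t_k^{7/60}/\sqrt{t_m}.$$

By (2), $\mathbb EG(t_j,Z_j)\le C(1+t_j^{-3/4}t_{m-j+1}^{-1/2})$. So the second term is at most $Ch\,t_k^{1/4}/\sqrt{t_m}$.

For the third term, split the times $t_j\le\bar t$ into blocks $(s/2,s]$ with $s=2^{-i}\bar t$. On such a block $I(t_j)\subset I(s)$. By (3), the walk visits $I(s)$ during the block with probability at most $C\sqrt s\log(1/s)/\sqrt{t_m}$. Hence
$$\mathbb E\max_{k_*<j\le k} H(t_j,Z_j)\le t_k+\mathbf 1_{\{t_k>\bar t\}}+\frac C{\sqrt{t_m}}\sum_{s=2^{-i}\bar t\,\le\,2t_k}\log(1/s)\,e^{-\frac12\sqrt{\log(1/s)}} .$$
The full series over $i\ge0$ converges. So the last sum is bounded and tends to $0$ with $t_k$. ∎

### 5.3 Conclusion

*Proof of Theorem 1(a).* Lemma 5(a) gives $|\Delta_k|\le Ch/\sqrt{t_k}$. The same bound holds for $R_k$. For $k\ge k_*$, use Proposition 7 with $m=k$. For $k<k_*$, use (17) and $t_k^{3/2}\le Ch$. ∎

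*Proof of Theorem 1(b).* Let $t_k\ge\delta$ and $W=U_k-\ell\ge0$. By (a), $|W-w(t_k,\cdot)|\le C_1h$, where $C_1$ depends on $\delta$.

By (6), positivity of $w$ and compactness, $w(t,x)\ge c_\delta\min((x-b(t))^2,1)$ for $t\in[\delta,T]$ and $x\ge b(t)$. This gives the second inclusion.

For the first, suppose that $y\le b(t_k)$ and $W(y)>0$. Then $U_k(y)=QU_{k-1}(y)\le QU_k(y)$. Since $f(y)\ge\phi(\delta)$, it follows that
$$W(y)\le\mathbb EW(y+\xi)-h\phi(\delta)/2 .$$
So some $y'$ with $|y'-y|\le M\varepsilon$ satisfies $W(y')\ge W(y)+h\phi(\delta)/2$.

Let $N_1=\lceil2C_1/\phi(\delta)\rceil$. If $y\le b(t_k)-N_1M\varepsilon$, we can repeat this step $N_1$ times. We reach a point of $(-\infty,b(t_k)]$ at which $W>C_1h$, a contradiction. ∎

## 6. Proof of Theorem 2

Fix $\delta\in(0,T/2)$. In Steps 1–3, constants may depend on $\delta$. Put
$$k=\lceil\delta/h\rceil,\qquad N=n-k,\qquad Y_j=x_0+\Xi_j,\qquad\beta_j=b(T-jh).$$
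Then $0\le\beta_{j+1}-\beta_j\le Ch$ for $j<N$. Let $\|y\|$ be the distance from $y$ to $\mathbb Z$, and put $\alpha_j=\|(\beta_j-x_0)/\varepsilon\|$.

### Step 1: reduction to two stopping rules

For a stopping time $\nu\le N$ of the walk, let
$$\mathcal J(\nu)=\mathbb E\Big[e^{-r\nu h}\big(\ell(Y_\nu)\mathbf 1_{\{\nu<N\}}+U_k(Y_N)\mathbf 1_{\{\nu=N\}}\big)\Big].$$
Consider the optimal rule, and the rule that stops at the lattice point nearest to the boundary:
$$\nu^*=N\wedge\min\{j:U_{n-j}(Y_j)=\ell(Y_j)\},\qquad\nu^\circ=N\wedge\min\{j:Y_j\le\beta_j+\varepsilon/2\}.$$
Dynamic programming gives $\mathcal J(\nu^\circ)\le P_n=\mathcal J(\nu^*)$. Both rules satisfy
$$Y_j\ge\beta_j-C\varepsilon\ \text{ for }j\le\nu,\qquad|Y_\nu-\beta_\nu|\le C\varepsilon\ \text{ on }\{\nu<N\}. \tag{20}$$
For $\nu^*$ this follows from Theorem 1(b).

Since $Y_\nu\in x_0+\varepsilon\mathbb Z$, we always have $(Y_\nu-\beta_\nu)^2\ge h\alpha_\nu^2$. For $\nu=\nu^\circ<N$ we have $|Y_\nu-\beta_\nu|\le\varepsilon/2+Ch$, and hence $(Y_\nu-\beta_\nu)^2=h\alpha_\nu^2+O(\varepsilon^3)$.

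Extend $u$ from $\{\delta/2\le t\le T,\ x\ge b(t)\}$ to a smooth function $\tilde u$ on $[\delta/2,T]\times\mathbb R$ with bounded derivatives. Then $(\partial_t-L)\tilde u$ vanishes to infinite order on the boundary. The Taylor expansion behind (14) gives
$$Q=1+hL+h^2(\tfrac12L^2+\mathcal A)+O(h^3)$$
on functions with bounded derivatives. Therefore, for $t\in[\delta,T]$,
$$Q\tilde u(t-h,\cdot)(x)-\tilde u(t,x)=h^2\mathcal A\tilde u(t,x)+O(h^3)\qquad\text{if }x\ge b(t)-C\varepsilon.$$
By (6), we also have
$$\tilde u(t,x)-\ell(x)=\phi(t)(x-b(t))^2+O(\varepsilon^3)\qquad\text{if }|x-b(t)|\le C\varepsilon .$$

Apply optional stopping to the Doob decomposition of $e^{-rjh}\tilde u(T-jh,Y_j)$. For either rule,
$$\begin{aligned}\mathcal J(\nu)-P={}&h^2\,\mathbb E\sum_{j<\nu}e^{-rjh}\mathcal A\tilde u(T-jh,Y_j)-\mathbb E\big[e^{-r\nu h}f(\beta_\nu)(Y_\nu-\beta_\nu)^2;\,\nu<N\big]\\&+e^{-rNh}\,\mathbb E\big[U_k(Y_N)-\tilde u(t_k,Y_N);\,\nu=N\big]+O(\varepsilon^3).\end{aligned}$$

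In the last expectation, write $U_k-\tilde u=\Delta_k+R_k+(u-\tilde u)$. On $\{\nu=N\}$, the term $u-\tilde u$ is $O(h)$ and vanishes unless $|Y_N-\beta_N|\le C\varepsilon$. By (2), it contributes $O(\varepsilon^3)$. By Proposition 7 with $m=n$, the term $R_k$ contributes at most $h\,\omega(2\delta)/\sqrt T$ in absolute value. Thus
$$\Sigma(\nu^\circ)-\frac{\omega(2\delta)}{\sqrt T}-o(1)\le\frac{P_n-P}h\le\Sigma(\nu^*)+\frac{\omega(2\delta)}{\sqrt T}+o(1), \tag{21}$$
where
$$\Sigma(\nu)=h\,\mathbb E\sum_{j<\nu}e^{-rjh}\mathcal A\tilde u(T-jh,Y_j)-\mathbb E\big[e^{-r\nu h}f(\beta_\nu)\alpha_\nu^2;\,\nu<N\big]+\frac{e^{-rNh}}h\,\mathbb E\big[\Delta_k(Y_N);\,\nu=N\big].$$
We now show that $\Sigma(\nu)$ has the same asymptotics for every rule satisfying (20).

### Step 2: embedding the tree

Choose $\mu_h$ with $\tanh(\mu_h\varepsilon)=\mathbb E\xi/\varepsilon$. Then $\mu_h\to\mu$. Let $X^h_s=x_0+\mu_hs+B_s$, and let $\varsigma_j$ be the successive times at which $X^h$ has moved by $\varepsilon$. Then $(X^h_{\varsigma_j})_j$ is a CRR walk, so we may take $Y_j=X^h_{\varsigma_j}$.

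The increments of $(\varsigma_j)$ are i.i.d., with mean $h+O(h^2)$ and variance $O(h^2)$. By Kolmogorov's inequality and continuity of $B$,
$$\max_{j\le n}|Y_j-X_{jh}|\to0\quad\text{in probability}.$$

Almost surely $\tau\ne T-\delta$. Also, on $\{\tau<T\}$ the process $X$ almost surely goes strictly below the boundary immediately after $\tau$, because $s\mapsto b(T-s)$ is increasing. With (20), these facts give
$$\nu h\to\tau_\delta:=\tau\wedge(T-\delta),\qquad\mathbf 1_{\{\nu=N\}}\to\mathbf 1_{\{\tau>T-\delta\}}\qquad\text{in probability.} \tag{22}$$

By bounded convergence, the first term of $\Sigma(\nu)$ tends to
$$\mathbb E\int_0^{\tau_\delta}e^{-rs}\mathcal Au(T-s,X_s)\,ds. \tag{23}$$
The fractional part of $(Y_N+k\varepsilon)/(2\varepsilon)$ is always $\theta_n$. So, by both parts of Lemma 5, the third term equals
$$e^{-r(T-\delta)}\,\mathbb E\big[\delta\,\mathcal A\bar u(\delta,X_{T-\delta});\,\tau>T-\delta\big]+\sigma Kq_\delta\,\Theta(\theta_n)+o(1), \tag{24}$$
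where
$$q_\delta=e^{-r(T-\delta)}\,\mathbb E\big[p(\delta,X_{T-\delta},0);\,\tau>T-\delta\big].$$

### Step 3: the lattice phase at the exercise time is uniform

We claim that
$$\mathbb E\big[e^{-r\nu h}f(\beta_\nu)\alpha_\nu^2;\,\nu<N\big]\to\tfrac1{12}\,\mathbb E\big[e^{-r\tau}\phi(T-\tau);\,\tau<T-\delta\big]. \tag{25}$$

Fix $\chi\in C_c^\infty((\delta,T))$ and an integer $l\ne0$, and put $\Omega=2\pi l/\varepsilon$. We first show that
$$\mathbb E\big[\chi(T-\nu h)e^{i\Omega\beta_\nu};\,\nu<N\big]=O(\sqrt\varepsilon). \tag{26}$$

Using the principal square root, define
$$z(t)=-(\mu+b'(t))-\sqrt{(\mu+b'(t))^2+2i\Omega b'(t)},$$
so that $\frac12z^2+(\mu+b')z=i\Omega b'$. By Lemma 3, $b'$ is bounded away from $0$ on $[\delta,T]$. Hence, on this interval,
$$\operatorname{Re}z\le-c\,\varepsilon^{-1/2},\qquad|z|+|z'|+|z''|\le C\varepsilon^{-1/2}.$$

Let
$$\Psi(t,x)=\exp\big(i\Omega b(t)+z(t)(x-b(t))\big),\qquad\Phi=\chi(t)\Psi.$$
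The choice of $z$ gives
$$(L+r-\partial_t)\Phi=-\big(\chi'+\chi z'\,(x-b)\big)\Psi .$$
For $x\ge b(t)-C\varepsilon$, the right side is $O(e^{-c|x-b(t)|/\sqrt\varepsilon})$. In the same region,
$$|D^m\Phi|\le C\varepsilon^{-m/2}e^{-c|x-b(t)|/\sqrt\varepsilon}\qquad(m\le4).$$
Since $h^2\varepsilon^{-2}=h$, Taylor's formula and (H) give, in this region,
$$|\mathbb E\Phi(t-h,x+\xi)-\Phi(t,x)|\le Ch\,e^{-c|x-b(t)|/\sqrt\varepsilon}.$$

Sum this bound up to time $\nu$. Using $\Phi(T,\cdot)=0$ and (2), we obtain
$$|\mathbb E\Phi(T-\nu h,Y_\nu)|\le Ch\sum_{j<N}\frac{\sqrt\varepsilon}{\sqrt{t_{j+1}}}\le C\sqrt\varepsilon .$$
On $\{\nu=N\}$, $\Phi(T-\nu h,Y_\nu)$ vanishes for large $n$. On $\{\nu<N\}$ it equals $\chi(T-\nu h)e^{i\Omega\beta_\nu}+O(\sqrt\varepsilon)$, by (20). This proves (26).

The periodic function $\|y\|^2$ has mean $\frac1{12}$ and an absolutely convergent Fourier series. So (26) implies
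$$\mathbb E\big[\chi(T-\nu h)(\alpha_\nu^2-\tfrac1{12});\,\nu<N\big]\to0 .$$
Take for $\chi$ the function $e^{-r(T-t)}\phi(t)$, multiplied by a smooth cutoff supported in $(\delta,T)$. By (22), and since $\tau$ has no atom at $0$ or $T-\delta$, the cutoff can be removed. This proves (25).

### Step 4: letting $\delta\to0$

We first compute $\mathcal Au$ on the boundary, from the continuation side. Differentiating $u_t(t,b(t))=0$ and using (6) gives $u_{tt}=2\phi b'^2$. Then $u_{tt}=Lu_t$ gives $u_{txx}=4\phi b'(b'+\mu)$. Differentiating (5) once and twice in $x$, we find at $x=b(t)+$ that
$$w_{xxx}=2f'-4\phi(b'+\mu),\qquad w_{xxxx}=8\phi(b'+\mu)^2+4r\phi-4\mu f'+2f'' .$$
Since $A(0)=A(\sigma)=0$, we have $\mathcal A\ell=0$. Therefore
$$\mathcal Au(t,b(t)+)=-\tfrac13\Big[\phi\,(2b'^2+\mu^2+r)-(r-d)\,dKe^{\sigma b}\Big].$$
In other words, $\gamma(t)=\phi(t)/12+t\,\mathcal Au(t,b(t)+)$.

The function $\mathcal Au$ solves $(\partial_t-L)\mathcal Au=0$ in the continuation region. By Itô's formula applied to $e^{-rs}(T-s)\mathcal Au(T-s,X_s)$, the quantity (23) equals
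$$T\mathcal Au(T,x_0)-\mathbb E\big[e^{-r\tau_\delta}(T-\tau_\delta)\,\mathcal Au(T-\tau_\delta,X_{\tau_\delta})\big].$$
Combining this with (24) and (25), we get
$$\Sigma(\nu)=\Gamma_\delta+\sigma Kq_\delta\Theta(\theta_n)+o(1),$$
where
$$\Gamma_\delta=T\mathcal Au(T,x_0)-\mathbb E\big[e^{-r\tau}\gamma(T-\tau);\,\tau<T-\delta\big]-\delta e^{-r(T-\delta)}\,\mathbb E\big[\mathcal Av(\delta,X_{T-\delta});\,\tau>T-\delta\big].$$

By Lemma 4, the last term is $O(\delta^{1/4})$. By Lemma 3, $|\gamma(t)|\le Ct^{-1/10}$. By (F3) and the version of (3) for $X$,
$$\mathbb P(T-s\le\tau<T)\le C\sqrt{s\log(1/s)}\qquad\text{for small }s.$$
So $\gamma(T-\tau)\mathbf 1_{\{\tau<T\}}$ is integrable, and $\Gamma_\delta\to\Gamma$. By the Markov property,
$$q_\delta=p(T,x_0,0)\,\mathbb P(\tau>T-\delta\mid X_T=0)\downarrow q .$$
Letting first $n\to\infty$ and then $\delta\to0$ in (21) proves the expansion.

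### Step 5: the constant $q$

Let $\hat X$ be the Brownian bridge from $x_0$ to $0$ on $[0,T]$. Almost surely, $\hat X_s>b(T-s)$ for $s$ near $0$. The same holds for $s<T$ near $T$, by (F3) and the law of the iterated logarithm. Hence, for some deterministic $a>0$, the event
$$\{\hat X_s+as(T-s)>b(T-s)\text{ for all }s<T\}$$
has positive probability. By the Cameron–Martin theorem, the event with $a=0$ also has positive probability. Thus $q>0$.

Finally, let $d\le r$, so that $b_0=0$. The function $u_t$ solves the homogeneous equation in the continuation region and vanishes on the boundary. So
$$u_t(T,x_0)=e^{-r(T-\delta)}\,\mathbb E\big[u_t(\delta,X_{T-\delta});\,\tau>T-\delta\big].$$
From $u=\bar u+v$ we have
$$u_t(\delta,x)=\frac{\sigma K}2p(\delta,x,0)-\int_{-\infty}^0f(z)p(\delta,x,z)\,dz+v_t(\delta,x).$$
By Lemma 4, the last two terms are $O(\delta^{-1/10})$ on $(b(\delta),\Lambda(\delta)]$, an interval of length $O(\delta^{9/20})$. They are $O(\delta^\infty)$ for $x>\Lambda(\delta)$. Letting $\delta\to0$ gives $u_t(T,x_0)=\sigma Kq/2$. This completes the proof of Theorem 2. ∎
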